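\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Crossing changes between alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when two arbitrary alternating knots differ by a crossing change. We show that if they do, then a crossing change which can be read from an alternating diagram of the knot with larger determinant has the same effect on the linking form. If the knots are not mutants, then the number of regions of one colour must change by at least two. We classify, up to mutation, the pairs in which neither number changes by more than two. We also show that an alternating knot of larger determinant is one crossing change from a trefoil or the figure-eight knot if and only if such a crossing change occurs in every alternating diagram. The case of the unknot, due to McCoy, follows from the same argument.
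\end{abstract}

\section{Introduction}
The {\em Gordian distance} between two knots is the least number of crossing changes needed to pass from one to the other. Distance one from the unknot is comparatively well understood. Kanenobu and Murakami determined the two-bridge knots with unknotting number one \cite{KM}. Building on work of Greene \cite{Greene3Braid}, McCoy proved that an alternating knot with unknotting number one has an unknotting crossing in each of its alternating diagrams \cite{McCoy}. This settled Kohn's conjecture \cite{Kohn} for alternating knots. McCoy and Park have since obtained a related theorem for special alternating links whose unlinking number attains the signature bound \cite{McCoyPark}.

Much less is known when neither knot is trivial. The pairs of two-bridge knots at distance one were found by Torisu \cite{Torisu} and by Darcy and Sumners \cite{DarcySumners}. For other pairs the usual tools are obstructions from linking forms and Blanchfield pairings \cite{Murakami,FKS}. The statement of McCoy's theorem does not carry over unchanged: the knots $5_1$ and $5_2$ differ by a crossing change, but it occurs in neither minimal diagram.

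In this paper both knots are allowed to be arbitrary alternating knots. Write $\Sigma(K)$ for the branched double cover of $K$. If $K$ and $K'$ differ by a crossing change, then $\Sigma(K')$ is obtained by half-integer surgery on a knot in $\Sigma(K)$ \cite{Montesinos}. This is the only consequence of the crossing change that we use.

For a reduced alternating diagram $D$, coloured according to a fixed convention, let $b(D)$ and $w(D)$ be the numbers of black and white regions. Reflecting the knot exchanges these numbers. A {\em Conway twist} is the crossing change which inserts a non-alternating full twist into two strands as they cross a Conway circle of $D$; see Section~\ref{sec:goeritz}. Our main result applies to all pairs.

\begin{bigthm}\label{thm:main}
Let $K$ and $K'$ be alternating knots which are not mutants, with reduced alternating diagrams $D$ and $D'$ and with $\det K\geq\det K'$. Suppose that $\Sigma(K')$ is obtained by half-integer surgery on a knot in $\Sigma(K)$. Then, possibly after reflecting both knots, we have $b(D)\geq b(D')+2$, and there is a knot $K''$ such that $\Sigma(K'')$ and $\Sigma(K')$ have isometric linking forms and one of the following holds:
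\begin{enumerate}[(a)]
\item $K''$ is obtained by changing a crossing of $D$;
\item $K''$ is obtained by a Conway twist in a mutant of $D$, and $w(D')\geq w(D)+2$.
\end{enumerate}
\end{bigthm}

In particular, two alternating knots which are not mutants have Gordian distance at least two whenever their numbers of black regions and their numbers of white regions each differ by at most one.

The inequalities are sharp, and we can describe when they are attained. Let $G_1$ and $G_2$ be connected plane graphs, each with a marked edge $f_i=p_iq_i$ which is not a loop. Their {\em parallel sum} is formed by identifying $p_1$ with $p_2$ and $q_1$ with $q_2$, keeping both marked edges. Their {\em series sum} is formed by deleting $f_1$ and $f_2$ and adding edges $q_1p_2$ and $q_2p_1$. Two alternating knots form a {\em series--parallel pair} if they have these two sums as white graphs, in either order. When $G_2$ is a single edge, passing from the parallel sum to the series sum undoes a clasp. When $G_1$ is a triangle and $G_2$ is a digon, we get $5_2$ and $5_1$.

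\begin{bigthm}\label{thm:close}
Let $K$ and $K'$ be alternating knots which are not mutants, with reduced alternating diagrams satisfying $|b(D)-b(D')|\leq2$ and $|w(D)-w(D')|\leq2$. The following are equivalent:
\begin{enumerate}[(i)]
\item some mutant of $K$ and some mutant of $K'$ differ by a crossing change;
\item $\Sigma(K')$ is obtained by half-integer surgery on a knot in $\Sigma(K)$;
\item $K$ and $K'$ are mutants of the two members of a series--parallel pair.
\end{enumerate}
\end{bigthm}

For the smallest target knots we need neither mutation nor a bound on the diagram.

\begin{bigthm}\label{thm:small}
Let $J$ be the unknot, either trefoil, or the figure-eight knot. For an alternating knot $K$ with $\det K>\det J$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ and $J$ differ by a crossing change;
\item $\Sigma(J)$ is obtained by half-integer surgery on a knot in $\Sigma(K)$;
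\item every alternating diagram of $K$ contains a crossing whose change gives $J$.
\end{enumerate}
\end{bigthm}

For the unknot this is McCoy's theorem. These results fall short of classifying all pairs of alternating knots at distance one, since in general Theorem~\ref{thm:main} identifies $K''$ with $K'$ only at the level of linking forms. Section~\ref{sec:questions} explains what is missing.

\subsection{Outline of the proof}
As in \cite{Greene3Braid,McCoy}, we cap off the surgery cobordism with definite 4-manifolds and apply Donaldson's theorem. The cobordism contains a sphere of square two, whose class is a sum $e+e^*$ of two orthonormal vectors. When $K'$ is the unknot, the changemaker condition is used to locate $e$ in the diagram. We do not have that condition for general $K'$.

Its replacement comes from the integer surgery lying between $\Sigma(K)$ and $\Sigma(K')$. By work of Rasmussen and Rasmussen \cite{RR}, the dual knot of that surgery is Floer simple. In Section~\ref{sec:surgery} we deduce that a certain second difference of the $d$-invariants of $\Sigma(K)$ is non-negative, and likewise for $\Sigma(K')$.

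The main new step is Proposition~\ref{prop:identity}. Averaging over spin$^c$ structures, we write $e\cdot e-e\cdot(e+e^*)=0$ as a sum of non-negative terms, all of which must therefore vanish. This forces $e$ to restrict to zero or to an edge in each Tait graph, and it produces the Conway circles. Theorems~\ref{thm:main} and~\ref{thm:close} are deduced in Section~\ref{sec:results}.

Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}. Following McCoy, we simplify an almost-alternating diagram using the moves of Tsukamoto \cite{Tsukamoto}. We find the moves from the $L$-space condition rather than from a changemaker basis.

\section{Lattices}\label{sec:lattices}
Let $\Lambda$ be a positive-definite integral lattice and let $\Char(\Lambda)\subset\Lambda^*$ be its set of characteristic covectors. For $\chi\in\Char(\Lambda)$ put
\[
\theta(\chi)=\max_{x\in\Lambda}\frac{\chi\cdot x-x\cdot x}{2},
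\qquad
\delta(\chi)=\min_{x\in\Lambda}\frac{|\chi+2x|^2}{8}=\frac{|\chi|^2}{8}-\theta(\chi).
\]
The function $\theta$ is convex, non-negative and integer-valued. The function $\delta$ descends to the finite set $\Char(\Lambda)/2\Lambda$, whose elements we call {\em classes}. We add a subscript when the lattice needs to be specified. If $\Lambda$ lies in a larger lattice, we evaluate $\theta$ and $\delta$ on covectors of that lattice by orthogonal projection. For a function $g$ on characteristic covectors, write
\[
\partial_ug(\chi)=g(\chi+2u)-g(\chi),\qquad
\Delta_ug(\chi)=g(\chi+2u)+g(\chi-2u)-2g(\chi).
\]
We say that $\chi$ is {\em short} if $\theta(\chi)=0$, and that $y\in\Lambda$ is {\em tight} for $\chi$ if $\chi\cdot y=y\cdot y$. If $\chi$ is short and $y,y'$ are tight for it, possibly zero, then the definition of $\theta$ gives
\begin{equation}\label{eq:width}
\Delta_u\theta(\chi)\geq u\cdot y-u\cdot y'\qquad\text{for all }u\in\Lambda^*.
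\end{equation}

Let $G$ be a connected graph with arbitrarily oriented edge set $E$. The cut lattice $C(G)$ and the flow lattice $F(G)$ are orthogonal complements in $\Z^E$. The elements of $C(G)$ are the coboundaries of integer functions on the vertices, which we call {\em potentials}. We write $y_p$ for the coboundary of the indicator function of a vertex $p$. Each edge defines a covector on $C(G)$, namely the potential difference between its ends.

A {\em sign vector} is an element of $\{\pm1\}^E$, or equivalently an orientation of $G$. Sign vectors project to short covectors of both $C(G)$ and $F(G)$, and every class arises in this way \cite{GreeneMutation}. Thus
\begin{equation}\label{eq:duality}
\delta_{C(G)}+\delta_{F(G)}=|E|/8\qquad\text{on }\Char(\Z^E).
\end{equation}
The tight vectors for a sign vector $s$ are those with entries in $\{0,\pm1\}$ which agree with $s$ on their support. In particular, directed cuts and directed cycles are tight.

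\begin{lem}\label{lem:edge}
Suppose that $v\in C(G)^*$ satisfies $|v\cdot y|\leq1$ for every $y\in C(G)$ with entries in $\{0,\pm1\}$. Then $v$ is zero or, up to sign, the covector of an edge.
\end{lem}
\begin{proof}
The integers $v\cdot y_p$ sum to zero, and the sum of any subcollection lies in $\{0,\pm1\}$. So if $v\neq0$, there are vertices $p,q$ with $v\cdot y_q=1$ and $v\cdot y_p=-1$, and $v$ vanishes on the other vertices. If $p$ and $q$ were not adjacent, then $y_q-y_p$ would violate the hypothesis.
\end{proof}

\begin{lem}\label{lem:count}
Let $G$ be loopless, and suppose that $C(G)$ is embedded in $\Z^r$ so that no coordinate vanishes on it. Then $r\leq|E|$. If $r=|E|$, the embedding is the standard one, up to an automorphism of $\Z^r$.
\end{lem}
\begin{proof}
We have $\sum_py_p=0$ and $\sum_p|y_p|^2=2|E|$. Each coordinate therefore contributes at least two to the second sum. If equality holds, each coordinate is $+1$ on one vertex, $-1$ on another and zero on the rest. The products $y_p\cdot y_q$ then match the coordinates with the edges.
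\end{proof}

\begin{lem}\label{lem:midpoint}
If $u\in F(G)^*$ has least norm in its coset of $F(G)$, then $\Delta_u\theta_{F(G)}$ vanishes at some characteristic covector.
\end{lem}
\begin{proof}
Choose $x\in\Z^E$ projecting to $u$. By minimality, $2x\cdot C\leq|C|^2$ for every oriented cycle $C$, where $|C|^2$ is the length of $C$. By the usual solvability criterion for difference constraints, there is an integer potential whose coboundary differs from $2x$ by at most one on each edge. Hence $2u$ is the projection of a vector $y$ with entries in $\{0,\pm1\}$.

Let $s$ be a sign vector agreeing with $y$ on its support. Then $s$ and $s-2y$ are sign vectors. They project to $\chi+2u$ and $\chi-2u$, where $\chi$ is the projection of $s-2x$. So $\theta$ vanishes at $\chi\pm2u$, and also at $\chi$ by convexity.
\end{proof}

\section{Goeritz forms and twists}\label{sec:goeritz}
A coloured diagram is recorded by its white graph $G$, with a sign on each edge. Its Goeritz form is $x\mapsto\sum_g\pm x_g^2$ on $C(G)$, and this presents the linking form of the branched double cover \cite{GL}. We colour alternating diagrams so that all edges are positive. For a reduced alternating diagram, neither $C(G)$ nor $F(G)$ contains a vector of norm one.

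We use two standard results. First, the branched double cover $Y$ of a connected alternating diagram is an $L$-space. It bounds a simply-connected 4-manifold $X_G$ with intersection lattice $C(G)$, and $X_G$ is {\em sharp}:
\[
d(Y,\chi)=2\delta_{C(G)}(\chi)-\tfrac14\rk C(G).
\]
Similarly $-Y$ bounds a sharp manifold with lattice $F(G)$ \cite{OSbranched}. Second, two alternating knots are mutants if the flow lattices of their reduced diagrams are isomorphic, or merely have isomorphic $d$-invariants \cite[Theorems 1.1 and 1.2]{GreeneMutation}.

Suppose that a simple closed curve meets the plane graph $G$ in two vertices $p$ and $q$, and divides it into subgraphs $T_1$ and $T_2$. Split $q$ into vertices $q_1\in T_1$ and $q_2\in T_2$, and join these by a path of two negative edges. We call this operation a {\em Conway twist}. It is a crossing change, because a path with one edge of each sign can be removed by a Reidemeister II move.

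\begin{lem}\label{lem:twist}
Suppose that $T_1$ and $T_2$ are connected, and let $v_i\in C(T_i)^*$ be the potential difference from $p$ to $q$. The linking form of the branched double cover after the Conway twist is presented by the lattice obtained from $C(T_1)\oplus C(T_2)$ by adjoining a basis vector $\rho$ with $\rho\cdot\rho=2$ and $\rho\cdot x=(v_1-v_2)\cdot x$.
\end{lem}
\begin{proof}
Let $Q$ be the quadratic form of $C(T_1)\oplus C(T_2)$ and let $s=v_1-v_2$. The new Goeritz form is $Q-y^2-(y+s)^2$, where $y$ is the potential difference along one of the new edges. The unimodular substitution $y=y'-z'$, $z=s+2y'-z'$ gives
\[
Q-y^2-(y+s)^2+z^2=Q+2y's+2y'^2-z'^2.
\]
Summands $\langle\pm1\rangle$ do not affect the linking form.
\end{proof}

\begin{lem}\label{lem:seriesparallel}
Up to mutation, the members of a series--parallel pair differ by a crossing change.
\end{lem}
\begin{proof}
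Perform the Conway twist on the parallel sum, with $T_i=G_i$. Regard the result as a ring of two tangles. The $i$-th consists of the tangle $A_i$ of $G_i-f_i$, with one positive edge in parallel and then one negative edge in series. At these two crossings a single leg of $A_i$ passes over two of the other legs, or under both of them. Swing this leg across $A_i$. It now crosses only the remaining leg, and $A_i$ has been rotated through a right angle.

Doing this for both $i$ gives an alternating diagram. In it, $A_1$ with one crossing added in series is placed in parallel with $A_2$ with one crossing added in series. Up to mutation, this is the diagram of the series sum.
\end{proof}

\section{Branched double covers and surgery}\label{sec:surgery}
A knot in a rational homology sphere $Y_0$ is {\em Floer simple} if its knot Floer homology has rank $|H_1(Y_0)|$. In this case $Y_0$ is an $L$-space. Call a sequence a {\em valley} if it is first non-increasing and then non-decreasing. The following is a special case of the mapping cone formula \cite[Theorem 6.1]{OSrational}, with absolute gradings as in \cite[Section 1.1]{HL}.

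\begin{lem}\label{lem:cone}
Let $W$ be a negative-definite cobordism from $Y_0$ to $Y_1$, given by a 2-handle attached along a Floer simple knot. Let $\mathfrak t$ be a spin$^c$ structure on $Y_1$, and let $(\mathfrak u_i)_{i\in\Z}$ be its extensions over $W$, in order. Put
\[
g_i=d(Y_0,\mathfrak u_i)+\tfrac14\big(c_1(\mathfrak u_i)^2+1\big).
\]
The $g_i$ differ by even integers. The group $\widehat{HF}(Y_1,\mathfrak t)$ has rank one if and only if $(-g_i)$ is a valley, and then $d(Y_1,\mathfrak t)=\max_i g_i$.
\end{lem}
\begin{proof}
Each summand of the knot complex has one generator, so each $\widehat A_i$ and $\widehat B_i$ in the cone has rank one. The generator of $\widehat B_i$ has grading $g_i$. In the plus version, the two maps leaving $A_i$ are powers of $U$, and at least one is an isomorphism. So $\widehat A_i$ maps non-trivially to whichever of its two neighbours has smaller grading, and to both if the gradings agree.

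The homology thus has one generator for each maximal constant run of $(g_i)$ which is a local maximum or a local minimum. A local maximum contributes in grading $g_i$. Since $g_i\to-\infty$ in both directions, the lemma follows.
\end{proof}

\subsection{The cobordism}
Let $M$ be a rational homology solid torus with slopes $\alpha,\alpha'$ at distance two, whose fillings $Y=M(\alpha)$ and $Y'=M(\alpha')$ are rational homology spheres. Orient both slopes to have positive intersection with the rational longitude, and write $\alpha+\alpha'=2\beta$. Let $\kappa$ be the core of the filling $Y_0=M(\beta)$.

Suppose that $Y$ and $Y'$ are $L$-spaces. The $L$-space slopes of $M$ form an interval avoiding the longitude, and the core of the filling at an interior slope is Floer simple \cite[Theorem 1.6 and Section 3]{RR}. So $\kappa$ is Floer simple. For the rest of this section we assume only that $\kappa$ is Floer simple and that $Y$ is the branched double cover of an alternating link with white graph $G$.

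The manifolds $Y$ and $Y'$ are integer surgeries on $\kappa$. The two framings differ by two and have opposite signs. Reversing the orientation of $M$ if necessary, we assume that the trace $W\colon Y_0\to Y$ is negative definite, so that the trace $W'\colon Y_0\to Y'$ is positive definite. Consider the simply-connected, positive-definite manifolds
\[
X_G\ \subset\ Z_1=X_G\cup(-W)\ \subset\ Z_2=Z_1\cup W',
\]
with boundaries $Y$, $Y_0$ and $Y'$. Their lattices are
\[
\Lambda=C(G),\qquad\Lambda_1=\Lambda+\Z\eta,\qquad\Lambda_2=\Lambda_1+\Z\rho.
\]
Here $\eta$ is a class running once over the handle attached to $X_G$, and $\rho$ is the sphere formed by the two discs bounded by $\kappa$. With a suitable sign for $\eta$,
\[
\rho\cdot\rho=2,\qquad\rho\cdot\eta=1,\qquad\rho\perp\Lambda.
\]

For $c\in\Char(\Lambda_2)$, let $c_1$ be its projection to $\Lambda_1\otimes\Q$, and define
\begin{align*}
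\Phi(c)&=\min_{x\in\Lambda}\frac{|c_1+2x|^2-\rk\Lambda_1}{8}-\frac{d(Y_0,c)}{2},\\
\Psi(c)&=\frac{|c-c_1|^2-1}{8}+\frac{d(Y_0,c)}{2}.
\end{align*}
The function $\Phi$ depends only on $c_1$, the function $\Psi$ is invariant under $2\Lambda_1$, and
\begin{equation}\label{eq:sum}
\Phi(c)+\Psi(c)=\min_{x\in\Lambda}\frac{|c+2x|^2-\rk\Lambda_2}{8}.
\end{equation}
As $i$ varies, $c+2i\rho$ runs through the extensions over $W$ of a fixed spin$^c$ structure on $Y$, and likewise for $W'$ and $Y'$. Apply Lemma~\ref{lem:cone} to $W$, using the sharpness of $X_G$, and then to $-W'$. This shows:
\begin{itemize}
\item each sequence $\Phi(c+2i\rho)$ is an integer-valued valley with minimum zero;
\item $Y'$ is an $L$-space if and only if each sequence $\Psi(c+2i\rho)$ is a valley.
\end{itemize}

Write $\theta=\theta_\Lambda$ and $\delta=\delta_\Lambda$. Let $\bar\eta$ be the projection of $\eta$ to $\Lambda\otimes\Q$, and let $\gamma=|\eta-\bar\eta|^2>0$. The function that we need is
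\begin{equation}\label{eq:n}
n=\Delta_\eta\Phi=\eta\cdot\eta-\Delta_\eta\theta=\gamma+\Delta_\eta\delta.
\end{equation}
It depends only on the class of $c$ in $\Char(\Lambda)/2\Lambda$.

\begin{prop}\label{prop:sequence}
For $c\in\Char(\Lambda_2)$, put $\ell_i=\Phi(c+2i\rho)-\Phi(c+2(i-1)\rho)$. Then:
\begin{enumerate}[(i)]
\item $\Phi(c+2i\rho-2a\eta)=\sum_{k\leq i}(\ell_k-a)_++\sum_{k>i}(a-\ell_k)_+$ for all $i,a\in\Z$, where $x_+=\max(x,0)$;
\item $n(c-2a\eta)$ is the number of $k$ with $\ell_k=a$;
\item $Y'$ is an $L$-space if and only if $\ell_j-\ell_i\leq2(j-i)+1$ for all $c$ and all $i<j$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\partial_\rho\partial_\eta\Phi=\rho\cdot\eta=1$, since $\theta$ is invariant under $2\rho$ and the spin$^c$ structure on $Y_0$ is invariant under $2\eta$. Hence both sides of (i) have increments $\ell_i-a$ in $i$. The sums are finite, because $\Phi(c+2i\rho)$ differs from a positive quadratic in $i$ by a bounded amount.

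The left side of (i) is a valley with minimum zero. So there is an $i$ with $\ell_k\leq a$ for $k\leq i$ and $\ell_k\geq a$ for $k>i$, and both sides vanish there. This proves (i). Taking second differences in $a$ gives (ii).

By \eqref{eq:sum}, the increments of $\Psi(c+2i\rho)$ are $\frac12c\cdot\rho-1+2i-\ell_i$. We may change $c\cdot\rho$ by any even integer without changing $c_1$. So all these sequences are valleys precisely when $2i-\ell_i$ never exceeds a later term by two or more. This is (iii).
\end{proof}

\begin{cor}\label{cor:L}
We have $n\geq0$. If $Y'$ is an $L$-space, then
\begin{equation}\label{eq:L}
\sum_{a=1}^{2k+1}n(c-2a\eta)\geq k\qquad\text{for all $c$ and all $k\geq1$.}
\end{equation}
If every sequence $(\ell_i)$ is non-decreasing, then conversely \eqref{eq:L} implies that $Y'$ is an $L$-space.
\end{cor}
\begin{proof}
Non-negativity follows from part (ii) of the proposition. Let $i$ be the last index with $\ell_i\leq0$, and let $j$ be the first later index with $\ell_j\geq2k+2$. If $Y'$ is an $L$-space, then $j-i\geq k+1$ by (iii). All terms between $\ell_i$ and $\ell_j$ lie in $[1,2k+1]$, which gives \eqref{eq:L}.

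Conversely, suppose that the sequence is non-decreasing and that $\ell_j-\ell_i\geq2(j-i)+2$. Then the $2(j-i)+1$ integers following $\ell_i$ contain at most $j-i-1$ terms, contrary to \eqref{eq:L}.
\end{proof}

\section{Knots and lattice embeddings}\label{sec:results}
Suppose now that $Y=\Sigma(K)$ and $Y'=\Sigma(K')$, where $K$ and $K'$ have reduced alternating diagrams $D,D'$ with white graphs $G,G'$. Our choice of orientation for $M$ amounts to possibly reflecting both knots.

Close up $Z_2$ with the sharp manifold bounded by $-Y'$, whose lattice is $\Lambda'=F(G')$. By Donaldson's theorem \cite{Donaldson}, the closed manifold has lattice $\Z^r$, where
\begin{equation}\label{eq:rank}
r=\rk\Lambda+\rk\Lambda'+2=w(D)+b(D').
\end{equation}
The construction is symmetric under replacing $(K,K')$ by the mirror images of $(K',K)$. This replaces $G$ by the planar dual of $G'$. We use primes for the corresponding objects $\Lambda_1'=\Lambda'+\Z\eta'$, $\Phi'$, $n'$ and so on.

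The lattices $\Lambda_1$ and $\Lambda_1'$ come from simply-connected manifolds glued along $Y_0$. They are therefore primitive, and each is the orthogonal complement of the other. Similarly $\Lambda_2=(\Lambda')^\perp$. Since $\rho$ has norm two, we can write
\[
\rho=e+e^*
\]
with $e,e^*$ orthonormal. We are free to exchange $e$ and $e^*$. Let $v$, $v'$, $e_1$ and $e_1'$ be the projections of $e$ to the spans of $\Lambda$, $\Lambda'$, $\Lambda_1$ and $\Lambda_1'$.

\subsection{An averaging identity}
Define integer-valued functions on $\Char(\Lambda)/2\Lambda$ by
\begin{align*}
m&=\Delta_e\theta=|v|^2-\Delta_e\delta,\\
t&=e\cdot\eta-\partial_e\partial_\eta\theta=\xi+\partial_e\partial_\eta\delta,
\qquad\text{where }\xi=e\cdot(\eta-\bar\eta).
\end{align*}
Convexity of $\theta$ gives $m\geq0$.

\begin{prop}\label{prop:identity}
We have $nm=0$ and $t\in\{0,1\}$ at every class, and $|e_1|^2=e_1\cdot\rho$. The same statements hold with primes.
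\end{prop}
\begin{proof}
Let $\langle\,\cdot\,\rangle$ denote the average over $\Char(\Lambda)/2\Lambda$. Differences of $\delta$ have average zero, and summation by parts gives
\[
\langle\Delta_\eta\delta\cdot\Delta_e\delta\rangle=\langle(\partial_e\partial_\eta\delta)^2\rangle=:V.
\]
Hence $\langle nm\rangle=\gamma|v|^2-V$, $\langle t^2\rangle=\xi^2+V$ and $\langle t\rangle=\xi$.

On the other hand, $e_1=v+(\xi/\gamma)(\eta-\bar\eta)$. So $|e_1|^2=|v|^2+\xi^2/\gamma$ and $e_1\cdot\rho=\xi/\gamma$. Combining these formulae,
\[
\frac1\gamma\big\langle nm+t(t-1)\big\rangle=|e_1|^2-e_1\cdot\rho.
\]
Adding the primed version, we get
\[
\frac1\gamma\big\langle nm+t(t-1)\big\rangle+\frac1{\gamma'}\big\langle n'm'+t'(t'-1)\big\rangle=e\cdot e-e\cdot\rho=0.
\]
By Corollary~\ref{cor:L}, and because $t$ and $t'$ are integers, every term being averaged is non-negative. So they all vanish.
\end{proof}

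It follows from the definitions that
\[
\partial_\eta m(c)=t(c-2e)-t(c),\qquad\partial_en(c)=t(c)-t(c-2\eta).
\]
Consequently
\begin{equation}\label{eq:lipschitz}
|\partial_\eta m|\leq1\qquad\text{and}\qquad|\partial_en|\leq1.
\end{equation}

\begin{lem}\label{lem:vedge}
The covector $v$ is zero or, up to sign, the covector of an edge $f$ of $G$.
\end{lem}
\begin{proof}
By \eqref{eq:L} with $k=1$, the function $n$ is positive at one of $c$ and $c\pm2\eta$. At that class $m=0$, so $m(c)\leq1$ by \eqref{eq:lipschitz}. Every $y\in C(G)$ with entries in $\{0,\pm1\}$ is tight for some sign vector, and so $|v\cdot y|\leq1$ by \eqref{eq:width}. Now apply Lemma~\ref{lem:edge}.
\end{proof}

\subsection{Vanishing projections}
\begin{lem}\label{lem:vprimezero}
Suppose that $v'=0$. After possibly exchanging $e$ and $e^*$, we may take $\eta=e$. Then $\Lambda_2\cong\Gamma\oplus\Z^2$, where $\Gamma$ is the group $\Lambda$ with quadratic form $|x|^2-2(v\cdot x)^2$. In particular, $\det K'=(1-2|v|^2)\det K$.
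\end{lem}
\begin{proof}
As $v'=0$, the function $t'$ is the constant $e\cdot\eta'$, which is therefore $0$ or $1$. So one of $e,e^*$ is orthogonal to $\Lambda_1'$, and hence lies in $\Lambda_1$. Say $e\in\Lambda_1$. Since $e\cdot\rho=1$, we may take $\eta=e$. Thus $\Lambda_2=\Lambda+\Z e+\Z e^*$. The map $x\mapsto x-(v\cdot x)(e-e^*)$ identifies $\Gamma$ with the orthogonal complement of $e$ and $e^*$ in $\Lambda_2$.
\end{proof}

\begin{lem}\label{lem:bothzero}
If $v=v'=0$, then $K$ and $K'$ are mutants.
\end{lem}
\begin{proof}
Take $\eta=e$. Then $e^*\perp\Lambda_1$, so $\Phi(c+2\rho)=\Phi(c+2\eta)$ and hence $\ell_{i+1}=\ell_i+1$. Given $c\in\Char(\Z^r)$, choose $i$ with $\Phi'(c+2i\rho)=0$. By Proposition~\ref{prop:sequence}(i), both $\Phi$ and $\Phi'$ vanish at $c+2i\rho-2\ell_i\eta$. Now
\[
\Phi(c)+\Phi'(c)=\min_{x\in\Lambda\oplus\Lambda'}\frac{|c+2x|^2-r}{8}.
\]
So every class of $\Lambda'$ contains the projection of a vector in $\{\pm1\}^r$. The lattices $\Lambda$ and $\Lambda'$ are orthogonal complements in $\Z^{r-2}=\langle e,e^*\rangle^\perp$, and it follows that their $d$-invariants are opposite. By \eqref{eq:duality}, $F(G)$ and $F(G')$ have isomorphic $d$-invariants. Hence the knots are mutants.
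\end{proof}

\subsection{Finding a Conway circle}
\begin{prop}\label{prop:split}
Suppose that $v\neq0$, and let $p,q$ be the ends of $f$. There are connected subgraphs $T_1,T_2$ which partition the edges of $G$ and meet in $\{p,q\}$, and there is an isometry $\Lambda_1\cong C(T_1)\oplus C(T_2)$ extending the natural inclusion of $\Lambda$. After possibly exchanging $p$ with $q$ and $e$ with $e^*$, the restrictions of $e$ and $e^*$ to $\Lambda_1$ are $v_1$ and $-v_2$, where $v_i$ is the potential difference from $p$ to $q$ in $T_i$.
\end{prop}
\begin{proof}
Choose $x\in\Z^E$ whose projection to $\Lambda^*$ is $\bar\eta$. Adding an element of $F(G)$, we may assume that its projection $u\in F(G)^*$ has least norm in its coset. By \eqref{eq:duality} and \eqref{eq:n},
\[
n=\gamma-|u|^2+\Delta_u\theta_{F(G)}.
\]
Since $n\geq0$, Lemma~\ref{lem:midpoint} gives $\gamma\geq|u|^2$. For an orientation in which $p$ or $q$ is a sink, we have $m\geq1$ by \eqref{eq:width}, and so $n=0$. This gives the reverse inequality. Therefore
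\begin{equation}\label{eq:nflow}
\gamma=|u|^2\qquad\text{and}\qquad n=\Delta_u\theta_{F(G)}.
\end{equation}
A cycle $C$ which avoids $q$ is directed in some orientation with $q$ a sink. So $u\cdot C=0$ by \eqref{eq:width} and \eqref{eq:nflow}. The same holds for cycles avoiding $p$.

Divide $G$ into pieces $H_j$, each of which is either an edge joining $p$ to $q$ or a component of $G-\{p,q\}$ together with its attaching edges. The flows in any one piece are generated by cycles avoiding $p$ or $q$. Orient $f$ from $p$ to $q$. If $H_j$ contains a path $P_j$ from $p$ to $q$, it follows that the integer
\[
s_j=u\cdot(P_j-f)
\]
does not depend on the path. For the other pieces put $s_j=0$.

Given two pieces containing such paths, orient $G$ so that $P_j$ and $P_k$ are directed and $q$ is a sink. Then $n=0$. Reversing $f$ shifts the class by $\pm2v$, so afterwards $n\leq1$ by \eqref{eq:lipschitz}. But now $P_j-f$ and $P_k-f$ are directed cycles. By \eqref{eq:width}, the numbers $0,s_j,s_k$ differ pairwise by at most one. Hence the non-zero $s_j$ are all $1$ or all $-1$. There is at least one of them, since $|u|^2=\gamma>0$.

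Let $T_1$ be the union of the pieces with $s_j\neq0$, and let $T_2$ be the union of the others. Let $x_1\in C(T_1)$ be the coboundary in $T_1$ of the vertex $q$. We have shown that $\pm x_1$ projects to $u$, so $x\equiv\pm x_1$ modulo $\Lambda$. The vectors $\eta$ and $x$ have the same projection to $\Lambda^*$ and, by \eqref{eq:nflow}, the same norm. Thus
\[
\Lambda_1\cong\Lambda+\Z x_1=C(T_1)\oplus C(T_2).
\]

On this lattice $\rho$ restricts to $\pm(v_1-v_2)$. After the permitted exchanges, we may assume that the sign is positive and that $e$ agrees with $v_1$ on $\Lambda$. Then $e_1=v_1+k(v_1-v_2)$ for some integer $k$. The equation $|e_1|^2=e_1\cdot\rho$ becomes
\[
k(k+1)|v_1|^2+k(k-1)|v_2|^2=0,
\]
and so $k=0$.
\end{proof}

\begin{prop}\label{prop:regions}
If $v\neq0$, then $b(D)\geq b(D')+2$. If equality holds, then $K$ and $K'$ are mutants of the members of a series--parallel pair.
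\end{prop}
\begin{proof}
We first show that no unit vector $z\in\Z^r$ is orthogonal to $\Lambda$. Such a $z$ would be orthogonal to $e$ and $e^*$, since $v\neq0$. Put $k=z\cdot\eta$ and $z'=z-k\rho$. Then $z'\perp\Lambda_1$, so $z'\in\Lambda_1'$.

If $k=0$, then $z\in\Lambda_1'\cap\rho^\perp=\Lambda'$, which is impossible as $D'$ is reduced. So $z'\cdot e=z'\cdot e^*=-k\neq0$, and neither $e$ nor $e^*$ lies in $\Lambda_1$. By Lemma~\ref{lem:vprimezero}, $v'\neq0$. The primed version of Proposition~\ref{prop:split} now gives an orthogonal splitting $\Lambda_1'=A\oplus B$ with $e\perp B$ and $e^*\perp A$. Writing $z'=z_A+z_B$, we obtain an orthogonal decomposition
\[
z=(z_A+ke)+(z_B+ke^*)
\]
in $\Z^r$. As $z$ is a unit vector, one summand vanishes. Hence $e$ or $e^*$ is orthogonal to $\Lambda_1$, which contradicts $v\neq0$.

By Lemma~\ref{lem:count} and \eqref{eq:rank},
\[
w(D)+b(D')=r\leq|E|=w(D)+b(D)-2.
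\]
This is the required inequality.

Suppose that equality holds. The lattice $\Lambda_1$ is the cut lattice of the one-point union of $T_1$ and $T_2$, which also has $|E|$ edges. By Lemma~\ref{lem:count}, its embedding is standard. Therefore $\Lambda_1'=F(T_1)\oplus F(T_2)$. Moreover $e=f_1$ and $e^*=-f_2$, where $f_i$ is an edge of $T_i$ directed from $p$ to $q$.

So $G$ is a parallel sum of $(T_1,f_1)$ and $(T_2,f_2)$. The lattice $\Lambda'=\Lambda_1'\cap\rho^\perp$ consists of the pairs of flows which take the same value on $f_1$ and $f_2$. This is the flow lattice of the series sum. The conclusion follows from Greene's theorem on mutants.
\end{proof}

\subsection{The main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bothzero}, $v$ and $v'$ are not both zero. If $v=0$ and $v'\neq0$, then the primed version of Lemma~\ref{lem:vprimezero} gives $\det K<\det K'$. So $v\neq0$, and $b(D)\geq b(D')+2$ by Proposition~\ref{prop:regions}. The lattice $\Lambda_2$ presents the linking form of $\Sigma(K')$.

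Suppose that $v'=0$. By Lemma~\ref{lem:vedge}, the lattice $\Gamma$ of Lemma~\ref{lem:vprimezero} is the Goeritz form of the diagram obtained by changing the crossing $f$. This gives (a).

Suppose that $v'\neq0$. The primed version of Proposition~\ref{prop:regions} gives $w(D')\geq w(D)+2$. Permuting the pieces of $G$ around $p$ and $q$ is a sequence of mutations, so we may arrange that a simple closed curve separates $T_1$ from $T_2$. By Proposition~\ref{prop:split}, $\Lambda_2$ is the lattice described in Lemma~\ref{lem:twist}. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Mutants have the same branched double cover, so (i) implies (ii). Lemma~\ref{lem:seriesparallel} shows that (iii) implies (i).

Assume (ii). By Lemma~\ref{lem:bothzero}, at least one of $v$ and $v'$ is non-zero. The hypothesis on the regions forces equality in Proposition~\ref{prop:regions} or in its primed version. Reflecting both knots dualises the graphs, which exchanges series and parallel sums. So (iii) holds in either case.
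\end{proof}

\section{Almost-alternating diagrams}\label{sec:small}
To prove Theorem~\ref{thm:small}, we must identify the knot obtained by changing the crossing $f$. Let $G$ now be any connected plane graph, and let $f=pq$ be an edge which is not a loop, with covector $v$. Let $K_f$ be the link obtained by making $f$ negative. We assume that its Goeritz form $\Gamma(x)=|x|^2-2(v\cdot x)^2$ is positive definite. In particular, $f$ is not a bridge.

\begin{lem}\label{lem:almost}
The manifold $\Sigma(K_f)$ is an $L$-space if and only if $n=1-\Delta_v\theta_{C(G)}$ satisfies \eqref{eq:L}, with $v$ in place of $\eta$. If it is an $L$-space, then:
\begin{enumerate}[(i)]
\item $p$ and $q$ are at distance at most two in $G-f$;
\item if $\Gamma\cong C(H)\oplus\Z^s$ with $H$ bridgeless and $s\geq1$, then $\Gamma$ has a unit vector $z$ with $|v\cdot z|\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
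Let $M$ be the exterior of the lifted crossing arc of $f$. Let $\alpha$ and $\alpha'$ be the slopes giving the branched double covers of the alternating diagram and of $K_f$. Comparing determinants shows that the intermediate slope $\beta$ is the one which deletes $f$.

We claim that the core $\kappa$ is Floer simple. Two copies of $G-f$, joined at $p$ and at $q$, form the white graph of a connected alternating diagram. Its branched double cover is an $L$-space, obtained by gluing two copies of $M$ so that the slopes $\beta$ match. If $\partial M$ is incompressible, the $L$-space gluing theorem \cite{HRW} shows that $\beta$ is interior to the interval of $L$-space slopes of $M$. If $\partial M$ is compressible, then every slope except the longitude is an $L$-space slope. In both cases the claim follows from \cite{RR}, and so Section~\ref{sec:surgery} applies.

In this situation $Z_1$ is a blow-up of $X_{G-f}$ \cite[Section 3]{OSbranched}. Its lattice is $\Lambda_1=C(G-f)\oplus\Z f\subset\Z^E$, and we can take $\eta=f$. Thus $n=1-\Delta_v\theta$. Since $Z_1$ is sharp, $\Phi(c)=0$ exactly when $c_1+2\Lambda$ contains a short covector of $\Lambda_1$. So for each $c$ and $i$ there is an $a$ with $\Phi(c+2i\rho-2a\eta)=0$. By Proposition~\ref{prop:sequence}(i), the sequence $(\ell_i)$ is non-decreasing, and
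\begin{equation}\label{eq:zeros}
\Phi(c+2i\rho-2a\eta)=0\iff\ell_i\leq a\leq\ell_{i+1}.
\end{equation}
The first statement now follows from Corollary~\ref{cor:L}. For the rest, assume that $\Sigma(K_f)$ is an $L$-space.

(i) Suppose that the distance is at least three. The potential $\min(\operatorname{dist}(p,\cdot),3)$ gives $y\in C(G-f)$ with entries in $\{0,\pm1\}$ and $y+3f\in\Lambda$. Let $s$ be a sign vector agreeing with $y$ on its support and with $s_f=-1$. Both $s$ and $s-2y+2f$ give short covectors of $\Lambda_1$, and they differ by $8\eta$ modulo $2\Lambda$. By \eqref{eq:zeros}, some $\ell_{i+1}-\ell_i$ is at least four. This contradicts Proposition~\ref{prop:sequence}(iii).

(ii) Let $\lambda\colon\Lambda_2\to\Z$ be the homomorphism which vanishes on $\Lambda$ and $\rho$ and sends $\eta$ to $1$. By \eqref{eq:sum}, the short covectors of $\Lambda_2$ in the class of $c$ occur, modulo $2\Lambda$, where $\Phi$ vanishes and $\Psi$ is least. The valley $\Psi(c+2i\rho)$ is least on an interval of values of $i$, and the corresponding intervals $[\ell_i,\ell_{i+1}]$ share endpoints. Hence
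\begin{equation}\label{eq:interval}
\{\lambda(x):c+2x\text{ is short}\}\quad\text{is an interval of integers.}
\end{equation}

As in Lemma~\ref{lem:vprimezero}, we have $\Lambda_2=\Gamma\oplus\Z e\oplus\Z e^*$ with $e=\eta$ and $e^*=\rho-\eta$. Here $\lambda(e)=1$, $\lambda(e^*)=-1$ and $\lambda=-2v$ on $\Gamma$. A strongly connected orientation of $H$ has no directed cuts, so it gives the only short covector in its class of $C(H)$. For the corresponding class of $\Lambda_2$, the set \eqref{eq:interval} is a translate of the set of subset sums of
\[
1,\ 1,\ 2|v\cdot z_1|,\ \dots,\ 2|v\cdot z_s|,
\]
where $z_1,\dots,z_s$ is an orthonormal basis of $\Z^s$. If every $|v\cdot z_j|$ were at least two, then $3$ would be a gap.
\end{proof}

\begin{lem}\label{lem:reduce}
Suppose that $K_f$ is a knot, that $\Sigma(K_f)$ is an $L$-space, and that $\Gamma\cong C(H)\oplus\Z^s$ with $H$ bridgeless. Then $K_f$ has a diagram with at most one negative edge and with Goeritz form $C(H)$.
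\end{lem}
\begin{proof}
We induct on $s$. The case $s=0$ is trivial. If $f$ has a parallel edge, then a flype and a Reidemeister II move give an alternating diagram, and we finish by removing its nugatory crossings. The same applies if the negative edge becomes a loop at some stage. If $G$ has a bridge, contracting it reduces $s$.

Otherwise $C(G)$ has no unit vectors. So Lemma~\ref{lem:almost}(ii) gives $z$ with $\Gamma(z)=1$ and $|v\cdot z|=1$. In $C(G)$ this vector has norm three, and so it is a cut $\{f,f_1,f_2\}$ with connected sides. By Lemma~\ref{lem:almost}(i), $f$ lies in a triangle. This triangle crosses the cut in exactly one other edge, say $f_1$. Label the vertices so that $f=pq$, $f_1=pq_1$, and the third edge is $g=qq_1$.

The side of the cut containing $p$ meets the rest of the graph only at $p$ and along $f_2$. After flyping $f_2$ across it, and sliding away any connected summands, we may assume that $p$ has degree three. Write $f_2=pq_2$. These isotopies preserve the Goeritz form.

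Perform a Reidemeister III move across the region $p$. This replaces $f,f_1,f_2$ by a positive edge $q_1q_2$ and negative edges $qq_1$ and $qq_2$. Now cancel the negative edge $qq_1$ against $g$, using a flype and a Reidemeister II move. This is Tsukamoto's untongue move, or his untwirl move when $q_1=q_2$. The new diagram has one negative edge, and its Goeritz form is $z^\perp\cong C(H)\oplus\Z^{s-1}$. The knot has not changed, so the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Only $(ii)\Rightarrow(iii)$ needs proof, and it suffices to treat a reduced diagram $D$. Apply Section~\ref{sec:results} with $K'=J$. Reflecting both knots does not affect the statement.

As in the proof of Theorem~\ref{thm:main}, we have $v\neq0$, and in particular $w(D)\geq2$. If $v'\neq0$, then $w(D')\geq4$, which is false for these knots. So $v'=0$, and by Lemma~\ref{lem:vprimezero} we may take $\eta=e$. Then $n=1-\Delta_v\theta$ satisfies \eqref{eq:L} by Corollary~\ref{cor:L}. By Lemma~\ref{lem:almost}, $\Sigma(K_f)$ is an $L$-space.

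The Goeritz form $\Gamma$ of $K_f$ is the orthogonal complement of $\Lambda'$ in $\Z^{r-2}$. The lattice $\Lambda'=F(G')$ is zero or has one of the Gram matrices
\[
(3),\qquad\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad\begin{pmatrix}2&-1\\-1&3\end{pmatrix}.
\]
Up to signed permutations and unused coordinates, each of these has only one embedding in a diagonal lattice. Hence $\Gamma\cong C(G')\oplus\Z^s$.

By Lemma~\ref{lem:reduce}, $K_f$ has a diagram with at most three white regions and at most one negative edge. Its determinant is $1$, $3$ or $5$. A pretzel knot whose three columns all have the same sign and at least two crossings has determinant at least $12$. So, after cancellation, some pair of white regions is joined by at most one crossing, and $K_f$ is trivial or two-bridge. The linking form distinguishes $J$ from every other such knot, and therefore $K_f=J$.
\end{proof}

\section{Further questions}\label{sec:questions}
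Theorems~\ref{thm:close} and~\ref{thm:small} suggest the following description of all pairs.

\begin{ques}\label{ques:all}
Suppose that alternating knots $K$ and $K'$, which are not mutants, differ by a crossing change, and that $\det K\geq\det K'$. Must they be mutants of a series--parallel pair, or else must a mutant of $K'$ arise by changing a crossing in an alternating diagram of $K$?
\end{ques}

There are two obstacles to deducing this from Theorem~\ref{thm:main}. The first is that the embedding of $\Lambda'$ need not be standard. For example, the vectors $(1,-1,0,0)$ and $(0,1,1,2)$ span a Goeritz lattice of $7_2$, and their orthogonal complement in $\Z^4$ is a Goeritz lattice of $6_2$. The knot $6_2$ is obtained by changing a crossing in the alternating diagram of $8_5$. So the lattice conclusion in case (a) does not distinguish $7_2$ from $6_2$ as a possible neighbour of $8_5$.

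The second is that, even for a standard embedding, we have not shown that the diagram produced by Lemma~\ref{lem:reduce} represents an alternating knot. If it does, then that knot is a mutant of $K'$ by Greene's theorem.

\begin{ques}
Let $K$ be a knot with an almost-alternating diagram whose Goeritz form is isomorphic to the cut lattice of a planar graph. If $\Sigma(K)$ is an $L$-space, must $K$ be alternating?
\end{ques}

\end{document}
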